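\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\rc}{\mathfrak{rc}}
\newcommand{\lrc}{\mathfrak{lrc}}
\newcommand{\dmr}{\mathfrak{dmr}}
\newcommand{\krv}{\mathfrak{krv}}
\newcommand{\fr}{\mathfrak{fr}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Dsh}{\Delta_{\sqcup\!\sqcup}}
\DeclareMathOperator{\id}{id}
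\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\init}{in}

\title{An exponential upper bound for the reduced coaction, double shuffle and Kashiwara--Vergne Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The reduced coaction Lie algebra $\rc_0$, the double shuffle Lie algebra $\dmr_0$ and the Kashiwara--Vergne Lie algebra $\krv_2$ are expected to coincide with the Grothendieck--Teichm\"uller Lie algebra in weights $n\ge3$. Their dimensions should therefore have growth rate $1.3247\ldots$, but the known upper bounds improve on $2^n$ only by a power of $n$.

We prove that all three have dimension $O(c^n)$ for a constant $c<2$. The same bound follows for formal multiple zeta values: the regularized double shuffle relations reduce the $2^{n-2}$ values of weight $n$ to an exponentially small proportion of them.

The proof uses only the Lie condition and the lowest depth part of the reduced coaction equation. Together they express invariance under a bialgebra which shortens the runs of a word. We find a large free left ideal in this bialgebra, and show that it forces the invariants to be exponentially rare.
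\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Growth of the Grothendieck--Teichm\"uller, double shuffle and Kashiwara--Vergne Lie algebras}

Drinfeld's Lie algebra $\grt_1$ \cite{Dr2} is governed by the pentagon equation, Racinet's $\dmr_0$ \cite{Rac} by the regularized double shuffle relations of multiple zeta values (MZVs), and Alekseev and Torossian's $\krv_2$ \cite{AT} by the infinitesimal Kashiwara--Vergne equations. There are graded injections
\[
\grt_1\hookrightarrow\dmr_0\hookrightarrow\krv_2 .
\]
The first is due to Furusho \cite{Fu}. For the second, see Schneps \cite{Sch}, Enriquez and Furusho \cite{EF}, and Ren \cite{Ren}. Both are conjectured to be bijective in weights at least $3$. For the first, this is the formal counterpart of the conjecture of Ihara, Kaneko and Zagier \cite{IKZ} that double shuffle accounts for all relations among MZVs.

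The smallest of these Lie algebras is now understood. Brown \cite{Br1} showed that $\grt_1$ contains a free Lie algebra with one generator in each odd weight at least $3$, and OpenAI \cite{OAI} proved that it contains nothing else; see also Willwacher \cite{Wi}. Hence its growth rate $\limsup_n(\dim(\grt_1)_n)^{1/n}$ is $1.3247\ldots$, the real root of $X^3=X+1$.

What remains is to bound $\dmr_0$ and $\krv_2$ from above. Naef and Willwacher \cite{NW} verified the expected dimensions up to weight $29$. In general weight, the bounds known to us save only a power of $n$ on $2^n$. For instance, the special derivations, which contain $\krv_2$, have dimension asymptotic to $2^{n+1}/n^2$. It was thus not excluded that $\dmr_0$ and $\krv_2$ grow at the same rate as the free Lie algebra on two letters.

\subsection{The role of the reduced coaction Lie algebra}

The reduced coaction Lie algebra $\rc_0$ comes from Goldman--Turaev theory. Howarth and Ren \cite{HR} showed that it contains the skew-symmetric elements of $\dmr_0$, and that it maps to $\krv_2$ under an additional condition. Their work identifies its defining equation with the double shuffle relations in which one factor has depth one, and with a non-cyclic lift of the divergence condition. Related descriptions of the Kashiwara--Vergne equations are due to Kuno \cite{Ku} and to Kawamura and Maesaka \cite{KM}.

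The reduced coaction equation is therefore common to the three theories. An upper bound that uses only this equation applies to all of them.

\subsection{Motivation and contributions}

We show that the growth rates of $\rc_0$, $\dmr_0$ and $\krv_2$ are strictly less than $2$. Neither of the two conditions we use achieves this alone. The Lie polynomials of weight $n$ have dimension about $2^n/n$. The reduced coaction equation takes values in weight $n-1$, so it leaves at least $2^{n-1}$ dimensions among all polynomials. The saving comes from their interaction, which we exploit in three steps.

First, we keep only the words with the most alternations between the two letters. On these words both conditions act by shortening runs, and they say that a tensor is invariant under a certain bialgebra $\HH$. Second, we show that $\HH$ is large. In a free algebra on two letters, a basis of a graded left ideal satisfies Kraft's inequality $\sum 2^{-\deg}\le1$. We find a free left ideal of $\HH$ for which this sum is infinite. Third, we prove that such an ideal makes the proportion of invariants in a tensor power decay exponentially.

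We do not prove the conjectured isomorphisms. Our constant is effective, but it is extremely close to $2$ and far from the expected $1.3247\ldots$.

\subsection{Main results}

Let $k$ be a field of characteristic zero and $A=k\langle x_0,x_1\rangle$. The coproduct $\Dsh$ of $A$ makes $x_0,x_1$ primitive, and its primitive elements form the free Lie algebra $\fr$. A word with $a$ letters $x_0$ and $b$ letters $x_1$ has \emph{bidegree} $(a,b)$, \emph{weight} $a+b$ and \emph{depth} $b$. A single subscript refers to the weight and a double one to the bidegree. We write $c_w(\varphi)$ for the coefficient of a word $w$ in $\varphi$, and $|\cdot|$ for the projection $A\to A/[A,A]$. The maps $d_i^R,d_i^L$ are defined by
\[
\varphi=\varepsilon(\varphi)+x_0d_0^R(\varphi)+x_1d_1^R(\varphi)
=\varepsilon(\varphi)+d_0^L(\varphi)x_0+d_1^L(\varphi)x_1 .
\]
Let $\mu_i$ send a word to the sum of all ways of replacing one factor $x_ix_i$ by $x_i$. The \emph{reduced coaction} is $\mu=\mu_0+\mu_1$. We follow the conventions of \cite{HR}.

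\begin{definition}\label{def:three}
Let $n\ge3$.
\begin{enumerate}[(i)]
\item $(\rc_0)_n$ consists of the $\psi\in\fr_n$ with $\psi(x_1,x_0)=-\psi(x_0,x_1)$ and
\begin{equation}\label{eq:rc}
\mu(\psi)+d_0^L(\psi)+d_1^R(\psi)=c_{x_0^{n-1}x_1}(\psi)\big((-x_0)^{n-1}-x_1^{n-1}\big).
\end{equation}
\item Let $\pi_Y$ kill the words ending in $x_0$ and send $x_0^{n_1-1}x_1\cdots x_0^{n_d-1}x_1$ to $(-1)^dy_{n_1}\cdots y_{n_d}$. Then $(\dmr_0)_n$ consists of the $\psi\in\fr_n$ for which
\[
\psi_*=\pi_Y(\psi)+\tfrac{(-1)^n}{n}c_{x_0^{n-1}x_1}(\psi)\,y_1^n
\]
is primitive for the coproduct $\Delta_*y_l=\sum_{i=0}^l y_i\otimes y_{l-i}$, where $y_0=1$.
\item $(\krv_2)_n$ consists of the pairs $(u_0,u_1)$ in $\fr_n$ with $[x_0,u_0]+[x_1,u_1]=0$ and
\begin{equation}\label{eq:kv}
|x_0d_0^R(u_0)+x_1d_1^R(u_1)|\in k\cdot|(x_0+x_1)^n-x_0^n-x_1^n| .
\end{equation}
\end{enumerate}
\end{definition}

\begin{mainthm}[Theorem \ref{th:main}]\label{th:A}
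There is a constant $c<2$ such that $(\rc_0)_n$, $(\dmr_0)_n$ and $(\krv_2)_n$ all have dimension $O(c^n)$.
\end{mainthm}

In Section \ref{sec:depth}, we reduce the three cases to a single equation.

\begin{definition}
The \emph{linearized reduced coaction space} is the bigraded vector space
\[
\lrc=\{\varphi\in\fr\mid \mu_1(\varphi)+d_1^R(\varphi)=0\}.
\]
\end{definition}

For this space we obtain an exponential saving at every ratio of depth to weight.

\begin{mainthm}[Theorem \ref{th:lrc}]\label{th:B}
Let $s_0,t_0>0$ with $s_0+t_0=1$. There are constants $\theta<1$ and $C$ such that, for all $a,b$,
\[
\dim\lrc_{a,b}\le C\,\theta^{a+b}\,s_0^{-a}t_0^{-b}.
\]
\end{mainthm}

When $b/(a+b)$ tends to $t_0$, the quantity $s_0^{-a}t_0^{-b}$ is the number of words of bidegree $(a,b)$, up to a subexponential factor. In depth at least $2$, the bound also applies to the linearized double shuffle and Kashiwara--Vergne Lie algebras (Remark \ref{rem:lin}).

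Finally, let $\mathcal Z^f$ be the graded $\mathbb Q$-algebra of \emph{formal MZVs}. It is generated by the coefficients of a generic series $\Phi\in\mathcal Z^f\langle\langle x_0,x_1\rangle\rangle$, subject to the regularized double shuffle relations \cite{IKZ,Rac}.

\begin{mainthm}[Theorem \ref{th:mzv}]\label{th:C}
There is a constant $c<2$ such that $\dim\mathcal Z^f_n=O(c^n)$.
\end{mainthm}

Let us compare this with earlier work. Much better bounds are known for other systems of relations. Besides the theorem on $\grt_1$ quoted above, there are the Fibonacci bound of Hirose, Maesaka, Seki and Watanabe \cite{HMSW}, and Hirose's sharp bound for the confluence relations, as reported in \cite{Se}. Those relations are not known to follow from double shuffle. Even the duality relation is not known to follow from it \cite{KM}.

Several ingredients of the proof have precedents. Passing to the lowest depth is standard \cite{Br2,FKRS,NW}, and Section \ref{sec:depth} is included for completeness. Counting alternations amounts to the block filtration \cite{Ch,Ke}. Our model for the equations on runs is the theory of quasi-symmetric harmonics of Aval, Bergeron and Bergeron \cite{ABB}, where the corresponding Kraft sum is exactly $1$. Section \ref{sec:free} uses Drinfeld's semiclassical limit \cite{Dr1} and lowering operators like those of contragredient Lie algebras \cite{Kac}. The hypothesis in Section \ref{sec:inv} gives a weighted form of non-amenability for algebras \cite{El,Bar}, and the square root estimate there is the one familiar from Kakutani's theorem \cite{Kak}.

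\section{Notations and preliminaries on the depth filtration}\label{sec:depth}

A nonzero Lie polynomial of weight $n\ge2$ has all its terms in depths between $1$ and $n-1$. The depth one part of $\fr_n$ has dimension one. We also use the fact that the centralizer of a generator in a free Lie algebra is the line it spans. For these facts, see \cite{Reu}.

For a word $w$ of weight $n$, let $N(|w|)$ be the sum of its $n$ cyclic rotations. The next lemma is a form of the relation between the reduced coaction and the divergence found in \cite{Ku,HR}.

\begin{lemma}\label{lem:cyclic}
If $h\in A_{n+1}$, $n\ge2$, is invariant under cyclic rotation, then $\mu_1(h)=N\big(|x_1d_1^Rd_1^R(h)|\big)$.
\end{lemma}

\begin{proof}
We may take $h=N(|w|)$. Write $w$ on a circle, and let $|w_1|,\dots,|w_p|$ be obtained by contracting one of its pairs of adjacent letters $x_1x_1$. These pairs correspond to the rotations beginning with $x_1x_1$, so $|x_1d_1^Rd_1^R(h)|=\sum_j|w_j|$.

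A term of $\mu_1(h)$ is given by one such pair and one of the $n$ ways of cutting the circle without separating it. These are the $n$ ways of cutting $|w_j|$. Hence $\mu_1(h)=\sum_jN(|w_j|)$.
\end{proof}

\begin{proposition}\label{prop:depth}
Let $n\ge3$. Let $\psi\ne0$ lie in $(\rc_0)_n$ or $(\dmr_0)_n$, or be the component $u_1$ of an element of $(\krv_2)_n$. If the lowest depth component $\varphi$ of $\psi$ has depth $d\ge2$, then $\varphi\in\lrc$.
\end{proposition}

\begin{proof}
For $\rc_0$, the right side of \eqref{eq:rc} vanishes because $d\ge2$. The maps $\mu_0,d_0^L$ preserve the depth, while $\mu_1,d_1^R$ lower it by one. The depth $d-1$ component of \eqref{eq:rc} is thus the required equation.

For $\dmr_0$, put
\[
P(z_0,\dots,z_d)=\sum c_{x_0^{a_0}x_1x_0^{a_1}\cdots x_1x_0^{a_d}}(\varphi)\,z_0^{a_0}\cdots z_d^{a_d}.
\]
Let $l\ge1$ and let $v$ be a word with $d-1$ letters $y_i$. The coefficient of $y_l\otimes v$ in $\Delta_*\psi_*$ vanishes. The words contributing to it are obtained either by inserting $y_l$ in $v$, or by raising one index of $v$ by $l$. Those of the second kind have $d-1$ letters and do not occur in $\psi_*$. The term $y_1^n$ plays no role, since $d<n$. Consequently
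\begin{equation}\label{eq:ins}
\sum_{i=0}^{d-1}P(z_1,\dots,z_i,w,z_{i+1},\dots,z_{d-1},z_d)=0
\end{equation}
holds for $z_d=0$. The derivation $x_0\mapsto1$, $x_1\mapsto0$ kills $\varphi$, so $P$ is invariant under a common translation of its arguments. Therefore \eqref{eq:ins} holds for all $z_d$. At $w=0$, its term $i=0$ encodes $d_1^R(\varphi)$ and its other terms encode $\mu_1(\varphi)$.

For $\krv_2$, the relation $[x_0,u_0]+[x_1,u_1]=0$ shows that $u_0$ has no terms of depth at most $d$, and that its depth $d+1$ component $\varphi'$ satisfies $[x_0,\varphi']+[x_1,\varphi]=0$. The left side of \eqref{eq:kv} has no term of depth one, whereas the cyclic word on the right has the term $n|x_0^{n-1}x_1|$. So the left side is zero, and its depth $d$ component gives $|x_1d_1^R(\varphi)|=0$. The element
\[
h=x_0\varphi'+x_1\varphi=\varphi'x_0+\varphi x_1
\]
is invariant under rotation. Lemma \ref{lem:cyclic} yields
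\[
0=\mu_1(h)=x_0\mu_1(\varphi')+x_1\big(\mu_1(\varphi)+d_1^R(\varphi)\big),
\]
and the claim follows.
\end{proof}

\begin{corollary}\label{cor:depth}
For $n\ge3$, each of $(\rc_0)_n$, $(\dmr_0)_n$ and $(\krv_2)_n$ has dimension at most $1+\dim\lrc_n$.
\end{corollary}

\begin{proof}
An element of $(\krv_2)_n$ is determined by $u_1$. Filter each space by depth and apply Proposition \ref{prop:depth}. Depth one contributes at most one dimension.
\end{proof}

\begin{rmk}\label{rem:lin}
Only the linearized equations were used in the last two cases. Thus, in depth at least $2$, the linearized double shuffle Lie algebra \cite{Br2} and the linearized Kashiwara--Vergne Lie algebra \cite{FKRS,NW} embed into $\lrc$.
\end{rmk}

From now on, bigraded spaces are graded by $\mathbb N^2$ and have finite-dimensional components. For real numbers $s,t>0$, we set
\[
\|V\|=\sum_{a,b}\dim V_{a,b}\,s^at^b\in[0,\infty].
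\]

\section{Runs of a word and the reduced coaction equation}\label{sec:runs}

In this section, we bound $\lrc$ by the invariants of a bialgebra in a tensor power.

\subsection{A bialgebra coacting on runs}

For $i=0,1$, let $E_i=k[x_i]/k$, with basis the \emph{runs} $x_i^j$, $j\ge1$. On $E_i$, define
\[
\partial x_i^j=jx_i^{j-1},\qquad Lx_i^j=x_i^{j-1}.
\]
Then $[\partial,L]=-L^2$. Consider the following operators on $E_0$ and $E_1$ respectively, with commuting parameters:
\[
g_0=\exp(\xi_0\partial),\qquad g_1=\exp\Big(\sum_{a\ge1}\tau_aL^a\Big)\exp(\xi_1\partial).
\]
The coefficient of $x_0$ in $g_0x_0^2$ is $2\xi_0$. That of $x_1^j$ in $g_1x_1^{j+1}$ is $(j+1)\xi_1+\tau_1$. That of $x_1$ in $g_1x_1^{a+1}$ is $\tau_a$ plus a polynomial in $\xi_1,\tau_1,\dots,\tau_{a-1}$. Hence
\begin{equation}\label{eq:rows}
\text{the matrix entries of $g_0,g_1$ in the rows $x_0$, $x_1$, $x_1^2$ generate all the parameters.}
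\end{equation}

Since $e^{\xi_1\partial}Le^{-\xi_1\partial}=L(1+\xi_1L)^{-1}$, the operators of each form $g_i$ are closed under composition. The composition law for the parameters is
\begin{equation}\label{eq:coproduct}
\Delta\xi_i=\xi_i\otimes1+1\otimes\xi_i,\qquad
\Delta\tau_a=\tau_a\otimes1+\sum_{j=0}^{a-1}(-1)^j\binom{a-1}{j}\xi_1^j\otimes\tau_{a-j}.
\end{equation}
So $k[\xi_0]$ and $k[\xi_1,\tau_1,\tau_2,\dots]$ are bialgebras, and $\rho(v)=g_iv$ makes $E_0$ and $E_1$ right comodules over them.

\begin{definition}
Let $\G$ be the free product of these two bialgebras. As an algebra it is generated by $\xi_0,\xi_1,\tau_1,\tau_2,\dots$, with the relations $[\xi_1,\tau_a]=[\tau_a,\tau_b]=0$. We give $\xi_0$, $\xi_1$, $\tau_a$ the bidegrees $(1,0)$, $(0,1)$, $(0,a)$.
\end{definition}

The bialgebra $\G$ is connected and bigraded. As an algebra it is also graded by the \emph{length}, for which every generator has degree one. We need two maps:
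\begin{itemize}
\item the algebra projection $T:\G\to k\langle\xi_0,\xi_1\rangle$ which kills all $\tau_a$;
\item the linear form $D:\G\to k$ which gives the coefficient of $\tau_1$ in the component of length one.
\end{itemize}
Note that $D(ab)=D(a)\varepsilon(b)+\varepsilon(a)D(b)$.

Tensor products of $\G$-comodules are comodules, by multiplying the coefficients in order. Let $E=E_0\otimes E_1$, with basis the \emph{syllables} $x_0^ix_1^j$, $i,j\ge1$. We regard products of $m$ syllables as the basis of $E^{\otimes m}$. For such a word $e$, with dual basis vector $e^*$, put
\[
C_e=(e^*\otimes\id)\rho(E^{\otimes m})\subset\G .
\]

\begin{lemma}\label{lem:coeff}
Every finite-dimensional subspace of $\G$ lies in $C_e$ for some nonempty product of syllables $e$.
\end{lemma}

\begin{proof}
We have $1\in C_e$ and $C_{ee'}=C_eC_{e'}$, and the same holds for single runs. For $e=x_0x_1x_0x_1^2$, the space $C_e$ therefore contains the three rows in \eqref{eq:rows}, so it generates $\G$. The spaces $C_{e^r}=(C_e)^r$ increase with $r$ and exhaust $\G$.
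\end{proof}

\subsection{Leading terms}

Define the bigraded space
\[
S_m=\{F\in E^{\otimes m}\mid(\id\otimes T)\rho(F)=F\otimes1,\ \ (\id\otimes D)\rho(F)=0\}.
\]
Here $(\id\otimes D)\rho$ is the sum of the operators $L$ on the $m$ factors $E_1$.

\begin{proposition}\label{prop:leading}
For $0<s,t<1$,
\[
\|\lrc\|\le\frac1{(1-s)(1-t)}\sum_{m\ge0}\|S_m\|.
\]
\end{proposition}

\begin{proof}
Every word is uniquely of the form $x_1^i\,e\,x_0^j$, where $i,j\ge0$ and $e$ is a product of $m\ge0$ syllables. Call $(m,i,j)$ its \emph{type}, and order types lexicographically. Deleting letters never increases $m$, and it preserves $m$ exactly when none of the $2m$ runs of $e$ is deleted entirely. Thus deletion never increases the type. It preserves the type exactly when all deleted letters belong to $e$ and no run disappears.

Let $0\ne\varphi\in\lrc$ be bihomogeneous, and let $x_1^iFx_0^j$, with $F\in E^{\otimes m}$, be its component of greatest type. We claim that $F\in S_m$.

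In $\Dsh\varphi=\varphi\otimes1+1\otimes\varphi$, retain the terms whose first factor has type $(m,i,j)$. On the left they come only from $x_1^iFx_0^j$. Each run $x^r$ of $F$ contributes $\sum_{l\ge1}\binom rl x^l\otimes x^{r-l}$, and the second factors are multiplied in order. On identifying $\xi_0,\xi_1$ with $x_0,x_1$, we obtain $(\id\otimes T)\rho(F)=F\otimes1$. The coefficient of $\xi_1$ in this identity says that the sum of the operators $\partial$ on the factors $E_1$ kills $F$.

Next, retain the terms of type $(m,i,j)$ in $\mu_1(\varphi)+d_1^R(\varphi)=0$. The map $d_1^R$ contributes nothing, and neither does the action of $\mu_1$ on the initial run. On the other runs, $\mu_1(x_1^r)=(r-1)x_1^{r-1}=(\partial-L)x_1^r$. So the sum of the operators $L$ also kills $F$, which proves the claim.

Filter $\lrc_{a,b}$ by the greatest type. The quotient of type $(m,i,j)$ embeds into $(S_m)_{a-j,b-i}$. Summing over all types and bidegrees gives the inequality.
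\end{proof}

For a right comodule $M$ over a bialgebra $\HH$, we write $M^{\HH}=\{v\mid\rho(v)=v\otimes1\}$ for its invariants.

\begin{lemma}\label{lem:J}
There is a bigraded bi-ideal $J\subset\G$ with $T(J)=0$ and $D(J)=0$, such that $S_m\subset(E^{\otimes m})^{\G/J}$ for all $m$.
\end{lemma}

\begin{proof}
For bihomogeneous $F\in S_m$, write $\rho(F)=F\otimes1+\sum_ee\otimes r_e$, where $e$ runs over the basis of $E^{\otimes m}$. Let $R$ be the span of all the $r_e$, for all $F$ and $m$. By definition of $S_m$, the maps $T$, $D$ and $\varepsilon$ vanish on $R$. Coassociativity gives
\[
\sum_ee\otimes\Delta r_e=\sum_ee\otimes r_e\otimes1+\sum_e\rho(e)\otimes r_e,
\]
so $\Delta R\subset R\otimes1+\G\otimes R$. The two-sided ideal $J$ generated by $R$ has the required properties.
\end{proof}

\section{A free left ideal}\label{sec:free}

Throughout this section, $J$ is a bigraded bi-ideal of $\G$ with $T(J)=0$ and $D(J)=0$. Our aim is to show that these two conditions keep $\G/J$ large.

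\subsection{Passage to a Lie bialgebra}

Let $\g\subset\G$ be the Lie algebra generated by $\xi_0,\xi_1$ and the $\tau_a$, so that $\G=U(\g)$ as an algebra. Write $\Delta=\Delta_0+\Delta_1+\cdots$, where $\Delta_j$ raises the total length by $j$. By \eqref{eq:coproduct}, $\Delta_0$ is the usual cocommutative coproduct of $U(\g)$. Put $\delta=\Delta_1-\Delta_1^{\mathrm{op}}$ and $a\wedge b=a\otimes b-b\otimes a$. Then
\begin{equation}\label{eq:delta}
\delta\xi_0=\delta\xi_1=\delta\tau_1=0,\qquad\delta\tau_{a+1}=a\,\tau_a\wedge\xi_1 .
\end{equation}
Since $\Delta$ is an algebra map, for $a,b\in\g$ we have
\begin{equation}\label{eq:cocycle}
\delta[a,b]=a\cdot\delta b-b\cdot\delta a,
\end{equation}
where the dot is the adjoint action on both factors. In particular $\delta(\g)\subset\g\otimes\g$.

The \emph{initial form} of a nonzero bihomogeneous element of $\G$ or $\G\otimes\G$ is its nonzero component of least length. For a bigraded subspace $V$, let $\init(V)$ be the span of the initial forms of its elements. It has the same dimension as $V$ in each bidegree. Since $J$ is an ideal, so is $\init(J)$. Hence
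\[
\jj=\g\cap\init(J)
\]
is a Lie ideal, graded by bidegree and by length.

\begin{lemma}\label{lem:initial}
The following hold:
\begin{enumerate}[(i)]
\item $\G/\init(J)=U(\g/\jj)$;
\item $\delta(\jj)\subset\jj\otimes\g+\g\otimes\jj$;
\item $T(\jj)=0$ and $D(\jj)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first note that
\begin{equation}\label{eq:in}
\init(J\otimes\G+\G\otimes J)=\init(J)\otimes\G+\G\otimes\init(J).
\end{equation}
Indeed, the left side contains the right side, and they have the same codimension in each bidegree.

If $r$ is the initial form of $\tilde r\in J$, then $\Delta_0r$ is zero or the initial form of $\Delta\tilde r$. By \eqref{eq:in}, $\init(J)$ is a bi-ideal for $\Delta_0$. The surjective bialgebra map $U(\g/\jj)\to\G/\init(J)$ is injective on $\g/\jj$, which is the space of primitives in characteristic zero. A map of connected graded bialgebras that is injective on primitives is injective \cite{MM}. This proves (i).

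Suppose in addition that $r\in\jj$ has length $l$. As $\Delta_0$ is cocommutative, $(\Delta-\Delta^{\mathrm{op}})\tilde r$ has no component of length at most $l$, and its component of length $l+1$ is $\delta r$. By \eqref{eq:in}, the image of $\delta r$ in $(\G/\init(J))^{\otimes2}$ is zero. Since $\delta r\in\g\otimes\g$, we get (ii).

Finally, the kernels of $T$ and $D$ are graded by length and contain $J$. They therefore contain $\init(J)$, which gives (iii).
\end{proof}

\subsection{Lowering operators}

Let $\ff\subset\g$ be the free Lie algebra on $\xi_0,\xi_1$, and let $\nn=[\ff,\ff]$. The operator $z=\ad\xi_1$ is injective on $\nn$. For $q\in\nn$, put
\[
\gamma(q)=[q,\tau_3].
\]
Since $\xi_1$ commutes with $\tau_3$, we have $[\xi_1,\gamma(q)]=\gamma(zq)$. Let $I$ be the ideal of $\g$ generated by $\tau_3$.

\begin{lemma}\label{lem:lower}
For every linear form $\phi$ on $\nn$, there is a linear map $f_\phi:\g\to\g$ such that
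\begin{enumerate}[(i)]
\item $f_\phi(\jj)\subset\jj$;
\item $f_\phi(\gamma(q))=\phi(q)\,\xi_1$ for $q\in\nn$;
\item $f_\phi[a,b]=[f_\phi a,b]+[a,f_\phi b]$ for $a,b\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\pi=(D\otimes T)\delta:\g\to\ff$. By Lemma \ref{lem:initial}, $\pi(\jj)=0$.

Grade $\g$ by $\omega(\xi_i)=0$ and $\omega(\tau_a)=a$. By \eqref{eq:delta} and \eqref{eq:cocycle}, $\delta$ lowers $\omega$ by one. The map $D\otimes T$ vanishes outside $\omega=1$, so $\pi$ vanishes outside $\omega=2$. In particular, $\pi(\ff)=0$ and $\pi(I)=0$. For $q\in\nn$, the same two formulas give
\[
\delta[q,\tau_2]=[q,\tau_1]\wedge\xi_1+\tau_1\wedge[q,\xi_1],\qquad
\delta\gamma(q)=2[q,\tau_2]\wedge\xi_1+2\tau_2\wedge[q,\xi_1].
\]
We deduce that $\pi(\tau_2)=\xi_1$ and $\pi[q,\tau_2]=[q,\xi_1]$.

The map $q\mapsto[q,\xi_1]$ is injective on $\nn$, and its image does not contain $\xi_1$. We can thus choose a linear form $\chi$ on $\ff$ with
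\[
\chi(\xi_1)=0,\qquad2\chi([q,\xi_1])=\phi(q)\quad(q\in\nn).
\]
Define $f_\phi=(\chi\pi\otimes\id)\delta$. Property (i) follows from $\pi(\jj)=0$ and Lemma \ref{lem:initial}(ii). The formula for $\delta\gamma(q)$ gives
\[
f_\phi(\gamma(q))=2\chi([q,\xi_1])\,\xi_1+2\chi(\xi_1)\,[q,\xi_1]=\phi(q)\,\xi_1 .
\]
For (iii), apply $\chi\pi\otimes\id$ to \eqref{eq:cocycle}. The terms in which $a$ or $b$ acts on the first factor vanish, because $\pi(I)=0$. The remaining terms are $[a,f_\phi b]-[b,f_\phi a]$.
\end{proof}

Let $\LL=\bigoplus_{r\ge1}\LL_r$ be the free Lie algebra on the vector space $\nn$, with $\LL_r\subset\nn^{\otimes r}$. Extend $\gamma$ to a Lie algebra map $\LL\to I$, and extend $z$ to a derivation of the tensor algebra of $\nn$. Define
\begin{equation}\label{eq:Phi}
\Phi_\phi(q_1\cdots q_r)=\sum_{i=1}^r\phi(q_i)\,q_1\cdots q_{i-1}\,z(q_{i+1}\cdots q_r).
\end{equation}
Each term removes one factor and applies $z$ to one factor on its right.

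\begin{lemma}\label{lem:Phi}
If $p\in\LL_r$ with $r\ge2$, then $\Phi_\phi(p)\in\LL_{r-1}$ and $f_\phi(\gamma(p))=\gamma(\Phi_\phi(p))$.
\end{lemma}

\begin{proof}
Form the semidirect product $\widetilde\LL=k\zeta\ltimes\LL$, where $\zeta$ acts by $z$. The map $\gamma$ extends to a Lie algebra map on $\widetilde\LL$ by $\gamma(\zeta)=\xi_1$. Let $\tilde f:\LL\to\widetilde\LL$ be the derivation with $\tilde f(q)=\phi(q)\zeta$ for $q\in\nn$. Lemma \ref{lem:lower} gives $f_\phi\gamma=\gamma\tilde f$ on $\LL$. Moreover, $\tilde f(\LL_r)\subset\LL_{r-1}$ for $r\ge2$.

Extend $\tilde f$ to a derivation from $U(\LL)$ to $U(\widetilde\LL)=\bigoplus_jU(\LL)\zeta^j$. Moving $\zeta$ to the right, we find
\[
\tilde f(q_1\cdots q_r)=\sum_i\phi(q_i)\,q_1\cdots q_{i-1}\,\zeta\,q_{i+1}\cdots q_r
\equiv\Phi_\phi(q_1\cdots q_r)\pmod{U(\LL)\zeta}.
\]
Both $\tilde f(p)$ and $\Phi_\phi(p)$ lie in $U(\LL)$, so they are equal.
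\end{proof}

Let $Q\subset\nn$ be the sum of the components of even weight. Then $zQ$ lies in the components of odd weight.

\begin{proposition}\label{prop:free}
The map $\gamma$ embeds the free Lie algebra on $Q$ into $\g/\jj$.
\end{proposition}

\begin{proof}
On $\gamma(\LL_r)$, weight minus length equals $2r$, and $\jj$ is graded by both. It therefore suffices to rule out a nonzero $p\in\LL_r\cap Q^{\otimes r}$ with $\gamma(p)\in\jj$.

Given such a $p$, choose linear forms $\alpha_1,\dots,\alpha_r$ on $Q$ with $(\alpha_1\otimes\cdots\otimes\alpha_r)(p)\ne0$. Let $\phi_1$ be the form on $\nn$ which equals $\alpha_1$ on $Q$ and vanishes in odd weights. For $i\ge2$, choose a form $\phi_i$ on $\nn$ which vanishes on $Q$ and satisfies $\phi_i(zq)=\alpha_i(q)$ for $q\in Q$. We claim that, on $Q^{\otimes r}$,
\begin{equation}\label{eq:chain}
\phi_r\circ\Phi_{\phi_{r-1}}\circ\cdots\circ\Phi_{\phi_1}=\alpha_1\otimes\cdots\otimes\alpha_r .
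\end{equation}

Apply the left side to $q_1\cdots q_r$. By \eqref{eq:Phi}, the first operator removes some $q_{i_1}$, with coefficient $\alpha_1(q_{i_1})$, and applies $z$ to some $q_{i_2}$ with $i_2>i_1$. Now $zq_{i_2}$ is the only factor outside $Q$. The second operator must remove it, with coefficient $\alpha_2(q_{i_2})$, and it applies $z$ to some $q_{i_3}$ with $i_3>i_2$. Continuing, we obtain a sum over $1\le i_1<\dots<i_r\le r$. Its only term has $i_j=j$ for all $j$, which proves \eqref{eq:chain}.

Put $q=\Phi_{\phi_{r-1}}\cdots\Phi_{\phi_1}(p)\in\nn$. Lemmas \ref{lem:lower}(i) and \ref{lem:Phi} give $\gamma(q)\in\jj$. Hence $f_{\phi_r}(\gamma(q))=\phi_r(q)\xi_1$ lies in $\jj$. But $\phi_r(q)\ne0$ by \eqref{eq:chain}, so $\xi_1\in\jj$. This contradicts $T(\jj)=0$.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{th:free}
Let $J\subset\G$ be a bigraded bi-ideal with $T(J)=0$ and $D(J)=0$, and let $\HH=\G/J$. Then the map
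\[
\HH\otimes Q\to\HH,\qquad a\otimes q\mapsto a\,[q,\tau_3],
\]
is injective.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:free} and the Poincar\'e--Birkhoff--Witt theorem, $U(\g/\jj)$ is a free right module over the tensor algebra of $Q$. In that tensor algebra, a basis of $Q$ is a basis of a free left ideal. By Lemma \ref{lem:initial}(i), the statement therefore holds with $\init(J)$ in place of $J$.

Choose a complement $V$ of $\init(J)$ in $\G$, graded by bidegree and length. It is also a complement of $J$. Let $(q_i)$ be a bihomogeneous basis of $Q$; each $\gamma(q_i)$ is homogeneous for the length. If the theorem fails, there is a bihomogeneous relation
\[
\sum_ia_i\gamma(q_i)\in J
\]
with nonzero $a_i\in V$. Let $\bar a_i\in V$ be the initial form of $a_i$, and keep the indices for which the length of $\bar a_i$ plus that of $\gamma(q_i)$ is least. The sum of $\bar a_i\gamma(q_i)$ over these indices lies in $\init(J)$. By the first paragraph, these $\bar a_i$ lie in $\init(J)\cap V=0$, a contradiction.
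\end{proof}

\section{Invariants of tensor powers}\label{sec:inv}

This section is independent of the previous ones. Fix $s,t>0$. Let $\HH$ be a connected bigraded bialgebra, and let $M$ be a bigraded right $\HH$-comodule with $\|M\|<\infty$. Choose a bihomogeneous basis $e_0,e_1,\dots$ of $M$, and put
\[
w_j=\|ke_j\|,\qquad\beta_j=(e_j^*\otimes\id)\rho:M\to\HH .
\]
Thus $\sum_jw_j=\|M\|$. By a \emph{right coideal} we mean a bigraded subspace $X\subset\HH$ with $\Delta X\subset X\otimes\HH$. It is a comodule under $\Delta$.

\begin{lemma}\label{lem:filtration}
Let $X$ be a right coideal with $\|X\|<\infty$. There are right coideals $X_0,X_1,\dots$ such that $X_0=X\beta_0(M)$,
\begin{equation}\label{eq:sum}
\sum_jw_j\|X_j\|=\|M\|\,\|X\|,
\end{equation}
and, for every bigraded comodule $M'$,
\begin{equation}\label{eq:exact}
\|(X\otimes M\otimes M')^{\HH}\|\le\sum_jw_j\|(X_j\otimes M')^{\HH}\|.
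\end{equation}
\end{lemma}

\begin{proof}
Each $\beta_j$ is a comodule map, and so is the multiplication of $\HH$. Hence
\[
p_j:X\otimes M\to\HH,\qquad a\otimes v\mapsto a\,\beta_j(v),
\]
is a comodule map. It lowers the bidegree by that of $e_j$.

The map $\sum_je_j\otimes p_j$ sends $a\otimes v$ to $v\otimes a$ plus terms whose first factor has smaller weight, because $\HH$ is connected. It is therefore injective. The subcomodules $K_j=\bigcap_{i<j}\ker p_i$ thus form a decreasing filtration of $K_0=X\otimes M$, which reaches zero in each bidegree.

Set $X_j=p_j(K_j)$. Then $K_j/K_{j+1}$ is isomorphic to $X_j$, shifted by the bidegree of $e_j$. This gives \eqref{eq:sum}. Tensoring with $M'$ is exact and taking invariants is left exact, which gives \eqref{eq:exact}.
\end{proof}

\begin{theorem}\label{th:contraction}
Suppose that $\beta_0(M)$ contains a bigraded subspace $B$ with $\kappa=\|B\|>1$, such that the multiplication $\HH\otimes B\to\HH$ is injective. Then, for all $l\ge0$,
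\[
\|(M^{\otimes l})^{\HH}\|\le\lambda^l,\qquad\text{where}\quad
\lambda=\|M\|-\tfrac12w_0(\sqrt\kappa-1)^2 .
\]
\end{theorem}

\begin{proof}
Let $X\ne0$ be a right coideal with $\|X\|<\infty$, and take the $X_j$ of Lemma \ref{lem:filtration}. Put $r_j=\|X_j\|/\|X\|$, which is finite by \eqref{eq:sum}. Since $X_0\supset XB\cong X\otimes B$, we have $r_0\ge\kappa$. Also $\sum_jw_jr_j=\sum_jw_j=\|M\|$. Therefore
\begin{equation}\label{eq:sqrt}
\sum_jw_j\sqrt{r_j}=\|M\|-\tfrac12\sum_jw_j(\sqrt{r_j}-1)^2\le\lambda .
\end{equation}
Taking $X=k\cdot1$ shows that $\lambda\ge0$.

We prove by induction on $l$ that every right coideal $X$ with $\|X\|<\infty$ satisfies
\[
\|(X\otimes M^{\otimes l})^{\HH}\|\le\lambda^l\sqrt{\|X\|}.
\]
This is clear for $X=0$. For $l=0$, we have $X^{\HH}=X\cap k\cdot1$, so $\|X^{\HH}\|\le\min(1,\|X\|)\le\sqrt{\|X\|}$. For $l\ge1$ and $X\ne0$, we combine \eqref{eq:exact}, the induction hypothesis and \eqref{eq:sqrt}:
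\[
\|(X\otimes M^{\otimes l})^{\HH}\|\le\lambda^{l-1}\sum_jw_j\sqrt{\|X_j\|}\le\lambda^l\sqrt{\|X\|}.
\]
The theorem is the case $X=k\cdot1$.
\end{proof}

\section{Growth of $\rc_0$, $\dmr_0$ and $\krv_2$}\label{sec:growth}

It remains to check that the free ideal of Section \ref{sec:free} is large enough for Theorem \ref{th:contraction}.

\begin{lemma}\label{lem:Witt}
If $s,t>0$ and $s+t=1$, then $\|Q\|=\infty$.
\end{lemma}

\begin{proof}
Witt's formula \cite{Reu} gives
\[
\|\ff_n\|=\frac1n\sum_{d\mid n}\text{M\"ob}(d)\,(s^d+t^d)^{n/d},
\]
where M\"ob is the M\"obius function. For $d\ge2$, we have $(s^d+t^d)^{1/d}\le(s^2+t^2)^{1/2}<1$. Hence $\|\ff_n\|\ge1/n-(s^2+t^2)^{n/2}$, and the sum over even $n$ diverges.
\end{proof}

\begin{theorem}[Theorem \ref{th:B}]\label{th:lrc}
Let $s_0,t_0>0$ with $s_0+t_0=1$. There is $\theta<1$ such that $\|\lrc\|<\infty$ at $(s,t)=(s_0/\theta,t_0/\theta)$. In particular, for some $C$ and all $a,b$,
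\[
\dim\lrc_{a,b}\le C\,\theta^{a+b}\,s_0^{-a}t_0^{-b}.
\]
\end{theorem}

\begin{proof}
Take $J$ from Lemma \ref{lem:J} and let $\HH=\G/J$. By Lemma \ref{lem:Witt}, there is a finite-dimensional bigraded subspace $Q'\subset Q$ with $t^3\|Q'\|>1$ at $(s_0,t_0)$. Let $B$ be the image of $[Q',\tau_3]$ in $\HH$. By Theorem \ref{th:free}, the multiplication $\HH\otimes B\to\HH$ is injective, and $\kappa=\|B\|=t^3\|Q'\|$.

By Lemma \ref{lem:coeff}, we have $[Q',\tau_3]\subset C_e$ for some word $e$ with $l_0\ge1$ syllables. Regard $M=E^{\otimes l_0}$ as an $\HH$-comodule, with its basis of words numbered so that $e_0=e$. Then $B\subset\beta_0(M)$. Wherever $s,t<1$ and $\kappa>1$, Theorem \ref{th:contraction} applies with
\[
\lambda(s,t)=\Big(\frac{st}{(1-s)(1-t)}\Big)^{l_0}-\tfrac12\|ke\|\big(\sqrt{\kappa}-1\big)^2 .
\]
At $(s_0,t_0)$ the first term equals $1$, so $\lambda(s_0,t_0)<1$. Both $\kappa$ and $\lambda$ are continuous. We can therefore choose $\theta<1$ such that $s,t<1$, $\kappa>1$ and $\lambda<1$ at $(s,t)=(s_0/\theta,t_0/\theta)$. We now work at this point.

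Let $m\ge0$ and $l=\lceil m/l_0\rceil$. The syllable $x_0x_1$ is invariant. Appending $ll_0-m$ copies of it embeds $(E^{\otimes m})^{\HH}$ into $(M^{\otimes l})^{\HH}$. By Lemma \ref{lem:J},
\[
\|S_m\|\le\|(E^{\otimes m})^{\HH}\|\le(st)^{-l_0}\lambda^{\lceil m/l_0\rceil}.
\]
The sum over $m$ converges, and Proposition \ref{prop:leading} gives $\|\lrc\|<\infty$. The last assertion holds with $C=\|\lrc\|$.
\end{proof}

\begin{theorem}[Theorem \ref{th:A}]\label{th:main}
There is a constant $c<2$ such that $(\rc_0)_n$, $(\dmr_0)_n$ and $(\krv_2)_n$ all have dimension $O(c^n)$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{th:lrc} with $s_0=t_0=1/2$, and put $c=2\theta$. Since $s=1/c<1$, we have $1<c<2$. The series $\sum_nc^{-n}\dim\lrc_n$ converges, so $\dim\lrc_n=O(c^n)$. Corollary \ref{cor:depth} completes the proof.
\end{proof}

We end with the consequence for multiple zeta values.

\begin{theorem}[Theorem \ref{th:C}]\label{th:mzv}
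There is a constant $c<2$ such that $\dim\mathcal Z^f_n=O(c^n)$.
\end{theorem}

\begin{proof}
The relations defining $\mathcal Z^f$ say that $\Phi$ is group-like for $\Dsh$, has no linear terms, and has a corrected projection which is group-like for $\Delta_*$. A linear form on the indecomposables of $\mathcal Z^f$ of weight $n$ is the same as a solution $\Phi=1+\epsilon\psi$, with $\epsilon^2=0$ and $\psi$ of weight $n$. For $n\ge3$, the resulting equations on $\psi$ are those of Definition \ref{def:three}(ii). There is no solution in weight $1$, and at most one dimension of solutions in weight $2$.

Hence the Hilbert series of $\mathcal Z^f$ is bounded coefficientwise by
\[
\frac1{1-X^2}\prod_{n\ge3}(1-X^n)^{-\dim(\dmr_0)_n}.
\]
If $c_1\in(1,2)$ is the constant of Theorem \ref{th:main}, this product converges for $0<X<1/c_1$. Any $c$ with $c_1<c<2$ has the required property.
\end{proof}

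\begin{rmk}
The growth rates of $\rc_0$, $\dmr_0$ and $\krv_2$ thus lie in the interval $[1.3247\ldots,2)$. The choices of $Q'$ and $e$ are effective. However, the series in Lemma \ref{lem:Witt} diverges only logarithmically, so $e$ is very long and the resulting $c$ is very close to $2$.
\end{rmk}

\end{document}
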